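\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Sreg}{\Sigma_{\mathrm{reg}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Compact UDS in Every Carnot Group]{Compact Universal Differentiability Sets of Minkowski Dimension One in Every Carnot Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

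\begin{abstract}
We prove that every Carnot group $\bbG$ has a compact subset of Minkowski dimension one which contains a point of differentiability of each Lipschitz map $f\colon\bbG\to\bbR$. The dimension is optimal and no assumption is made on the group. In particular the result holds in the free Carnot group of rank two and step three, where even the existence of such a set of measure zero was open. The proof replaces maximal directional derivatives by averaged gradients, and horizontal lines by curves which oscillate slightly at many scales.
\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, the points where a Lipschitz map $f\colon\bbR^n\to\bbR$ is not differentiable form a Lebesgue null set. When $n=1$, every null set lies in such an exceptional set \cite{Zah46}. When $n>1$, Preiss \cite{Pre90} found null sets which contain a point of differentiability of every real-valued Lipschitz map. A set with this property is known as a \emph{universal differentiability set} (UDS). Dor\'e and Maleva showed that a UDS in $\bbR^n$ can be compact and null \cite{DM11}, and even compact of Hausdorff dimension one \cite{DM12}. Dymond and Maleva \cite{DM16} obtained Minkowski dimension one.

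This paper concerns the same problem in Carnot groups with the Carnot-Carath\'eodory (CC) distance, where Pansu's theorem \cite{Pan89} takes the place of Rademacher's. Pinamonti and Speight \cite{PS17} constructed a measure zero UDS in the Heisenberg groups. With Le Donne \cite{LPS19} they obtained a UDS of Hausdorff dimension one in every group of step two, and observed that no UDS has smaller dimension. The most general result we know of is \cite[Theorem 1.1]{PS20}. It gives a UDS of Hausdorff dimension one in any group with a ball of uniformly \emph{deformable} directions, such as a model filiform group. All of these sets are dense $G_\delta$ sets. The construction of compact examples was proposed, for step two, in \cite{LPS19}.

These works follow Preiss in finding an almost maximal directional derivative and showing that it forces differentiability. For the second part one must bend a horizontal line through any nearby point while adding very little length, which is what deformability means. This can be impossible. In the free group $\bbF_{2,3}$ of rank two and step three, there is no direction in which maximality of a directional derivative implies differentiability \cite[Theorem 1.2]{PS20}. Pinamonti and Speight asked whether this group contains any UDS of measure zero.

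Our main result removes the hypothesis of \cite{PS20} and strengthens the conclusion to that of \cite{DM16}.

\begin{theorem}\label{main}
Every Carnot group $\bbG$ contains a compact universal differentiability set $N$ whose CC Hausdorff and Minkowski dimensions equal one. More precisely, for all sufficiently small $\varepsilon>0$, the set $N$ can be covered by at most
\begin{equation}\label{cover}
\varepsilon^{-1}\exp\big((\log(1/\varepsilon))^{9/10}\big)
\end{equation}
CC balls of radius $\varepsilon$.

In particular, every Carnot group other than $\bbR$, including $\bbF_{2,3}$, contains a compact universal differentiability set of measure zero.
\end{theorem}

Let us outline the proof. It suffices to treat free groups. We follow averages of the horizontal gradient of $f$ along a sequence of shrinking balls. In a ball of radius $2^{-k}$ we place a curve which oscillates around a given direction, by a small angle, at each of about $k^{1/7}$ scales. An automorphism which stretches the transversal directions brings these oscillations to unit size. Hence the curve can be deformed at each of these scales, however rigid its mean direction is. This leads to a dichotomy. Either we can pass to a ball near the curve where a convex function of the averaged gradient gains at least $k^{-8/9}$, or we can descend through all $k^{1/7}$ scales in one step at a small loss. The losses are summable, so only $O(k^{8/9})$ steps occur before scale $2^{-k}$. This gives \eqref{cover}.

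Several ideas come from earlier work. That a gain in the derivative should pay, through a maximal inequality, for the errors at intermediate scales is the principle of \cite[Lemma 3.4]{Pre90}. Bounding the Minkowski dimension by limiting how often a point changes curve is the approach of \cite{DM16}. The reduction to free groups is taken from \cite{LPS19}. Our final iteration is that of the Borwein--Preiss variational principle \cite{BP87}; such principles are applied to differentiability in \cite{LPT12}.

We have not optimized the exponent $9/10$, and we do not know the smallest possible correction to $\varepsilon^{-1}$ in \eqref{cover}.

The paper is organized as follows. Section \ref{prelim} contains background and estimates for averaged gradients. In Section \ref{flows} we construct families of horizontal curves, which are used in Section \ref{meanvalue} to prove a mean value estimate (Proposition \ref{MV}). In Section \ref{theset} we define the oscillating curves and the set $N$, and prove the covering bound (Lemma \ref{size}). Section \ref{step} establishes the dichotomy (Proposition \ref{move}). In Section \ref{final} we iterate it and prove Theorem \ref{main}.

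\section{Preliminaries}\label{prelim}

\subsection{Carnot groups and differentiability}

A \emph{Carnot group} $\bbG$ of step $s$ and rank $r$ is a simply connected Lie group with Lie algebra $V_1\oplus\cdots\oplus V_s$, where $[V_1,V_i]=V_{i+1}$, $V_{s+1}=0$ and $\dim V_1=r$. We fix an orthonormal basis $e_1,\ldots,e_r$ of $V_1$, identify $V_1$ with $\bbR^r$ and use exponential coordinates of the first kind. The horizontal projection $p\colon\bbG\to\bbR^r$ is a $1$-Lipschitz homomorphism. For a horizontal curve $\gamma$ we write $\dot\gamma:=(p\circ\gamma)'$. We denote the dilations by $\delta_t$, the CC distance by $d$ and closed CC balls by $B(x,t)$. We put $d(x):=d(0,x)$ and $B_t:=B(0,t)$.

The following facts are standard \cite{BLU07,FS82}. The metric $d$ is left invariant, proper and geodesic, and $\delta_t$ multiplies it by $t$. On each bounded set,
\begin{equation}\label{compare}
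C^{-1}|x-y|\leq d(x,y)\leq C|x-y|^{1/s}.
\end{equation}
Lebesgue measure is invariant under left and right translations, and $|B(x,t)|=t^Q|B_1|$, where $Q$ is the homogeneous dimension. The Hardy--Littlewood maximal operator $\mathcal{M}$ is bounded on $L^2$. We write $\avg_S u$ for the mean of $u$ over $S$, and $\osc_S u:=\sup_S u-\inf_S u$.

\begin{definition}
A map $f\colon\bbG\to\bbR$ is (Pansu) \emph{differentiable} at $x$ if there is $v\in\bbR^r$ with $\osc_{B(x,t)}(f-\langle v,p\rangle)=o(t)$ as $t\downarrow0$. We then write $\nabla f(x):=v$. A set is a \emph{UDS} if it contains a point of differentiability of each Lipschitz $f\colon\bbG\to\bbR$.
\end{definition}

If $u$ is Lipschitz, then $\nabla u$ exists almost everywhere by Pansu's theorem, and $|\nabla u|\leq\mathrm{Lip}(u)$. For a Lipschitz horizontal curve $\gamma\colon[0,\tau]\to\bbG$, Fubini's theorem and the chain rule give
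\begin{equation}\label{FTC}
u(g\gamma(\tau))-u(g\gamma(0))=\int_0^\tau\langle\nabla u(g\gamma(t)),\dot\gamma(t)\rangle\,dt\quad\mbox{for almost every }g.
\end{equation}

\subsection{Free Carnot groups}

Let $\bbF_{r,s}$ be the Carnot group whose Lie algebra is free nilpotent of step $s$ with generators $e_1,\ldots,e_r$.

\begin{lemma}\label{reduce}
If Theorem \ref{main} holds for all $\bbF_{r,s}$ with $r\geq2$, then it holds for all Carnot groups.
\end{lemma}

\begin{proof}
For $\bbG=\bbR$ take $N=[0,1]$. Otherwise let $\pi\colon\bbF_{r,s}\to\bbG$ be the homomorphism which is the identity on $V_1$. Horizontal curves project and lift under $\pi$ with the same length, so $\pi(B(x,t))=B(\pi(x),t)$. Also $p\circ\pi=p$. Hence $f$ is differentiable at $\pi(x)$ whenever $f\circ\pi$ is differentiable at $x$, and $\pi(N)$ inherits the required properties from $N$. Every UDS has Hausdorff dimension at least one \cite[Section 2]{LPS19}.
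\end{proof}

From now on we work in $\bbF=\bbF_{r,s}$ with $r\geq2$. The letter $C$ denotes constants depending only on $\bbF$ and on auxiliary objects already fixed. They never depend on the functions, points or scales under consideration.

Since $\bbF$ is free, each $A\in GL(r)$ extends to an automorphism of $\bbF$, also denoted by $A$. It has constant Jacobian and satisfies $p(A(g))=Ap(g)$ and $d(A(g))\leq\|A\|d(g)$. For $w\in e_1^\perp$, let $S_w$ be the shear which sends $e_1$ to $e_1+w$ and fixes $e_1^\perp$. A \emph{frame} is an automorphism
\[A(\ell,\Delta,w):=\ell\,S_w\,\mathrm{diag}(1,\Delta,\ldots,\Delta),\qquad\ell>0,\quad0<\Delta\leq1,\quad|w|\leq1.\]
We call $\ell$ its \emph{length} and $\Delta\ell$ its \emph{width}. For $A=A(\ell,\Delta,w)$ we have
\begin{equation}\label{frames}
\|A\|\leq2\ell,\qquad\|A^{-1}\|\leq2/(\Delta\ell),\qquad AS_{w'}=A(\ell,\Delta,w+\Delta w').
\end{equation}

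\subsection{Averaged gradients}

Let $\psi$ be the probability density on $\bbF$ proportional to $(1+d(g))^{-Q-2}$. It has finite first moment and $|\nabla\psi|\leq C\psi$. For Lipschitz $u$ and $\sigma>0$ define
\[\nabla_\sigma u(z):=\int\nabla u(z\delta_\sigma(g))\psi(g)\,dg.\]
Fix a smooth probability density $\chi$ supported in $B_1$ and let $\chi_\eta:=\eta^{-Q}\chi\circ\delta_{1/\eta}$. Let $\nu:=s(Q+s+1)\geq4$.

\begin{lemma}\label{average}
Let $u$ be $2$-Lipschitz and $\sigma>0$.
\begin{enumerate}
\item If $Z\colon\bbF\to\bbR^r$ is Lipschitz and $Z,\nabla Z\in L^1$, then
\[\Big|\int\langle\nabla u-\nabla_\sigma u,Z\rangle\Big|\leq C\sigma\|\nabla Z\|_{1}.\]
\item If $\gamma\colon[0,1]\to B_1$ is horizontal, $|\dot\gamma|\leq1$ and $0<\eta\leq1$, then $|u(\gamma(1))-u(\gamma(0))|$ is at most
\[\int_0^1\!\!\int|\langle\nabla_\sigma u(g\gamma(t)),\dot\gamma(t)\rangle|\chi_\eta(g)\,dg\,dt+C(\eta^{1/s}+\sigma\eta^{-Q-s}).\]
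\item There is $C_0=C_0(\bbF)$ such that for all $z\in\bbF$ and $t>0$,
\[(t^{-1}\osc_{B(z,t)}u)^\nu\leq C_0\big(\avg_{B(z,2t)}|\nabla_\sigma u|+\sigma/t\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{FTC} to a geodesic gives $\|Z(\cdot\,g)-Z\|_1\leq d(g)\|\nabla Z\|_1$. By right invariance of the measure, the integral in (1) equals
\[\iint\langle\nabla u(z),Z(z)-Z(z\delta_\sigma(g)^{-1})\rangle\psi(g)\,dz\,dg.\]
This proves (1).

For (2), let $Z(z):=\int_0^1\dot\gamma(t)\chi_\eta(z\gamma(t)^{-1})\,dt$. This field is supported in $B_2$ and $|\nabla Z|\leq C\eta^{-Q-s}$. By \eqref{FTC},
\[\int\big(u(g\gamma(1))-u(g\gamma(0))\big)\chi_\eta(g)\,dg=\int\langle\nabla u,Z\rangle.\]
By \eqref{compare}, $d(gy,y)\leq C\eta^{1/s}$ for $g\in B_\eta$ and $y\in B_1$. Now (2) follows from (1).

For (3), translate and dilate so that $z=0$ and $t=1$. Let $X:=\avg_{B_2}|\nabla_\sigma u|+\sigma$. We may assume $X\leq1$. Applying (2) to geodesics starting at $0$ gives $\osc_{B_1}u\leq C(\eta^{1/s}+X\eta^{-Q-s})$. Take $\eta=X^{1/(Q+s+1)}$.
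\end{proof}

We measure the failure of $u$ to be flat, above scale $\sigma$, by
\[\beta_\sigma(u;z,t):=\big((t^{-1}\osc_{B(z,t)}u)^\nu-C_0\sigma/t\big)_+.\]
If $u$ is $2$-Lipschitz, then $\beta=\beta_\sigma(u;z,t)$ satisfies
\begin{equation}\label{beta}
\beta\leq4^\nu,\qquad\beta\leq C(t^{-1}\osc_{B(z,t)}u)^4,\qquad\beta\leq C_0\avg_{B(z,2t)}|\nabla_\sigma u|.
\end{equation}

\begin{lemma}\label{weighted}
There is $C_1=C_1(\bbF)$ such that, if $u$ is $2$-Lipschitz, $\sigma>0$ and
\[H(z):=\sup_{t>0}\Big(1+\frac{t}{1+d(z)}\Big)^{-Q}\beta_\sigma(u;z,t),\]
then $\int H^3\psi\leq C_1\int|\nabla_\sigma u|^2\psi$.
\end{lemma}

\begin{proof}
Since $Q+2\leq2Q$, we have $(1+t/(1+d(z)))^{-2Q}\psi(z)\leq C\psi(y)$ for $y\in B(z,2t)$. Hence $H\psi^{1/2}\leq C\mathcal{M}(|\nabla_\sigma u|\psi^{1/2})$ by \eqref{beta}. Now use $H\leq4^\nu$ and the $L^2$ bound for $\mathcal{M}$.
\end{proof}

\section{Families of horizontal curves}\label{flows}

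In this section we study curves which move forward in the direction $e_1$. Consider the maps
\[F(t_1,\ldots,t_n)=\exp(t_1Y_1)\cdots\exp(t_nY_n),\qquad n\geq1,\quad Y_i\in e_1+e_1^\perp.\]
Let $\Sigma$ be the semigroup of all their values with $t_i\geq0$. Let $\Sreg$ consist of the values $F(t)$ for which all $t_i>0$ and $F$ is a submersion at $t$. Closely related semigroups are studied in \cite{BL21}. The next proof is the classical accessibility argument of Krener \cite{Kre74}.

\begin{lemma}\label{semigroup}
The set $\Sreg$ is open and nonempty. It is invariant under dilations and the shears $S_w$, and $\Sigma\,\Sreg\,\Sigma\subset\Sreg$.
\end{lemma}

\begin{proof}
Everything except nonemptiness is immediate from the definition. Choose $F$ and $t\in(0,\infty)^n$ so that the rank of $dF(t)$ is as large as possible. The rank is constant near $t$, so $F$ maps a neighborhood of $t$ onto a submanifold. Each left invariant field $Y\in e_1+e_1^\perp$ is tangent to it, since otherwise appending a factor $\exp(\tau Y)$ with small $\tau>0$ would increase the rank. These fields generate the Lie algebra, so the submanifold is open.
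\end{proof}

\begin{lemma}\label{flow}
Let $\mathcal{Q}\subset\Sreg$ be compact. There is $\kappa_0>0$ for which the following holds. Let $\varphi_0=\zeta_0^4$ and $\varphi_1=\zeta_1^4$ be probability densities, where $\zeta_0,\zeta_1\geq0$ are smooth and supported in $B_{\kappa_0}$. Then for each $q_0\in\mathcal{Q}$ there is $Z\colon\bbF\to\bbR^r$, with first component $\Psi\geq0$, such that:
\begin{enumerate}
\item for every Lipschitz $u$,
\[\int u(q_0g)\varphi_1(g)\,dg-\int u(g)\varphi_0(g)\,dg=\int\langle\nabla u,Z\rangle,\]
\item $Z$ is supported in $B_C$, $|Z|\leq C\Psi$ and $C^{-1}\leq\int\Psi\leq C$,
\item $Z$ and $\Psi^{1/4}$ are $C$-Lipschitz.
\end{enumerate}
Here $C$ depends only on $\mathcal{Q},\zeta_0,\zeta_1$.
\end{lemma}

\begin{proof}
Choose $\kappa_0$ so that the compact set $\mathcal{Q}':=B_{\kappa_0}\mathcal{Q}B_{\kappa_0}$ lies in $\Sreg$. Cover it by the domains of finitely many smooth local sections of maps $F$. This gives a Borel family of piecewise linear horizontal curves $\gamma_q\colon[0,\tau_q]\to\bbF$ from $0$ to $q\in\mathcal{Q}'$, with $\dot\gamma_q\in e_1+e_1^\perp$, $|\dot\gamma_q|\leq C$ and $C^{-1}\leq\tau_q\leq C$. Define
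\[\zeta_{q,t}(z):=\zeta_0(z\gamma_q(t)^{-1})\,\zeta_1(q_0^{-1}z\gamma_q(t)^{-1}q),\qquad Z(z):=\int_{\mathcal{Q}'}\int_0^{\tau_q}\dot\gamma_q(t)\zeta_{q,t}(z)^4\,dt\,dq.\]
The left side of (1) equals
\[\iint\big(u(gq)-u(g)\big)\varphi_0(g)\varphi_1(q_0^{-1}gq)\,dg\,dq,\]
and the integrand vanishes unless $q\in\mathcal{Q}'$. Applying \eqref{FTC} to $\gamma_q$ and substituting $z=g\gamma_q(t)$ gives (1). The integral of $\Psi$ is an average of the numbers $\tau_q$, and the rest of (2) is clear.

The functions $\zeta_{q,t}$ are supported in a fixed ball and have uniformly bounded derivatives, so they are uniformly bounded and Lipschitz. Hence $Z$ is $C$-Lipschitz. So is $\Psi^{1/4}$, by Minkowski's inequality, since $\Psi(z)^{1/4}$ is the $L^4$ norm of $(q,t)\mapsto\zeta_{q,t}(z)$.
\end{proof}

\section{A mean value estimate}\label{meanvalue}

The next proposition bounds increments of $u$ using an upper bound for its averaged gradient which is allowed to deteriorate where $u$ is not flat. It is essential that $R$ does not depend on $\Omega$.

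\begin{proposition}\label{MV}
Let $\cK\subset\bbF\times\bbF$ be compact, with $g^{-1}g'\in\Sreg$ for all $(g,g')\in\cK$. There is $R>2$, with $\cK\subset B_{R-2}\times B_{R-2}$, such that the following holds for every $\Omega\geq1$ and all sufficiently small $c>0$, depending only on $\cK$ and $\Omega$.

Let $u$ be $2$-Lipschitz, $x\in\bbF$ and $\theta\in\bbR$. Let $A=A(\ell,\Delta,w)$ be a frame with $|w|\leq\Delta^{3/4}$ and let $0<\sigma\leq\Delta^{5/2}\ell$. Put $U:=\nabla_\sigma u$ and $H_0(z):=\sup_{0<t\leq\Delta\ell}\beta_\sigma(u;z,t)$. Suppose that $\osc_{xA(B_R)}u\leq\Omega\Delta^{3/2}\ell$ and
\begin{equation}\label{nogain}
U_1+\tfrac1{14}|U|^2-cH_0^3\leq\theta\quad\mbox{on }xA(B_R).
\end{equation}
Then for each $(g,g')\in\cK$ there is $\mu\in[1/R,R]$ such that
\[u(xA(g'))-u(xA(g))\leq(R\Delta^{3/2}+\mu\theta)\ell.\]
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $\cK$. We join the two points by a chain of families of curves which narrows towards both ends.

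\smallskip
\emph{Construction of the chain.} Using Lemma \ref{semigroup}, fix $q_*\in\Sreg$ so close to $0$ that
\[\mathcal{Q}:=\{q_*\}\cup\{ag^{-1}g'a':(g,g')\in\cK,\ a,a'\in B_{2d(q_*)}\}\subset\Sreg.\]
Fix a density $\varphi$ of the kind allowed in Lemma \ref{flow} for $\mathcal{Q}$. Let $T:=\mathrm{diag}(\frac18,\frac12,\ldots,\frac12)$. The push-forward $T_\#\varphi$ is also an allowed density.

Let $I\geq0$ be the largest integer with $4^I\Delta\leq1$. For $0\leq i\leq I$ we have $AT^i=A(\ell_i,\Delta_i,w)$, where $\ell_i:=8^{-i}\ell$ and $\Delta_i:=4^i\Delta$. This frame has width $r_i:=2^{-i}\Delta\ell$. Define
\[y_I:=g,\quad y_i:=y_{i+1}T^i(q_*),\qquad y_I':=g',\quad y_i':=y_{i+1}'T^i(q_*)^{-1}\qquad(0\leq i<I).\]
Since $\|T\|=1/2$, these points lie in $B_C$ and $y_0^{-1}y_0'\in\mathcal{Q}$. Put
\[\bar u(y,i):=\int u\big(xA(yT^i(z))\big)\varphi(z)\,dz\]
and consider the sequence
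\begin{equation}\label{sequence}
\bar u(y_I,I),\ \ldots,\ \bar u(y_0,0),\ \bar u(y_0',0),\ \ldots,\ \bar u(y_I',I).
\end{equation}
Its first and last terms differ from $u(xA(g))$ and $u(xA(g'))$ by at most $C\ell_I\leq C\Delta^{3/2}\ell$.

Each difference of consecutive terms is the left side of Lemma \ref{flow}(1) for the function $u\circ L$, where $L(z):=xA(yT^i(z))$. The data $(y,q_0,\varphi_0,\varphi_1)$ are $(y_{i+1},q_*,T_\#\varphi,\varphi)$ in the first half, $(y_0,y_0^{-1}y_0',\varphi,\varphi)$ with $i=0$ in the middle, and $(y_i',q_*,\varphi,T_\#\varphi)$ in the second half. Each $i$ occurs at most three times.

\smallskip
\emph{Estimate of one difference.} Let $\tilde Z$ be the field given by Lemma \ref{flow}. Put $Z:=\ell_i^{-1}AT^i(\tilde Z\circ L^{-1})$, and let $\Psi=\tilde Z_1\circ L^{-1}$ be its first component. In this step we integrate with respect to the image of Lebesgue measure under $L$, which is a constant multiple of Lebesgue measure. The difference is then $\ell_i\int\langle\nabla u,Z\rangle$. The field $Z$ is supported in a set $S$ of measure at most $C$, and
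\[|Z-\Psi e_1|\leq C(|w|+\Delta_i)\Psi,\qquad C^{-1}\leq\textstyle\int\Psi\leq C.\]
By \eqref{frames}, $Z$ and $\Psi^{1/4}$ are $(C/r_i)$-Lipschitz. We take $R$ large enough that $S\subset xA(B_{R-2})$. Then $B(z,t)\subset xA(B_R)$ for $z\in S$ and $t\leq\Delta\ell$.

Write $h:=|U|\leq2$ and $\omega:=\Omega\Delta^{3/2}\ell$. Let $z\in S$, $t\leq\Delta\ell$ and $\beta:=\beta_\sigma(u;z,t)$. On $B(z,2t)$ we have $\Psi(z)^{1/2}\leq2\Psi^{1/2}+C(t/r_i)^2$. Hence the third bound in \eqref{beta} gives
\[\beta\,\Psi(z)^{1/2}\leq C\mathcal{M}(h\Psi^{1/2})(z)+C(t/r_i)^2.\]
Square this and multiply by $\beta\leq C\min\{1,(\omega/t)^4\}$. Taking the supremum over $t$ and integrating over $S$, we obtain
\begin{equation}\label{absorb}
\int H_0^3\Psi\leq C\int h^2\Psi+C(\omega/r_i)^4.
\end{equation}
We now use Lemma \ref{average}(1), Young's inequality, \eqref{nogain} and \eqref{absorb}. If $c$ is small, they give
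\begin{align*}
\int\langle\nabla u,Z\rangle&\leq\int\big(U_1+C(|w|+\Delta_i)h\big)\Psi+C\sigma/r_i\\
&\leq\int\big(\theta+cH_0^3-\tfrac1{28}h^2\big)\Psi+C\big(|w|^2+\Delta_i^2+\sigma/r_i\big)\\
&\leq\theta\int\Psi+C\big(c(\omega/r_i)^4+|w|^2+\Delta_i^2+\sigma/r_i\big).
\end{align*}

\smallskip
\emph{Conclusion.} Assume also that $c\leq\Omega^{-4}$. After multiplication by $\ell_i$, the last error term is at most
\[C\big(2^i\Delta^2+4^{-i}\Delta^{3/2}\big)\ell.\]
Since $2^I\leq\Delta^{-1/2}$, these errors sum to at most $C\Delta^{3/2}\ell$. The sum $\mu$ of the numbers $8^{-i}\int\Psi$, over all differences in \eqref{sequence}, lies in $[C^{-1},C]$. The result follows for large $R$.
\end{proof}

\section{Oscillating curves and the UDS}\label{theset}

\subsection{Construction of the curves}

Take a point of $\Sreg$. Multiply it by $\exp(Y)$, with $Y\in e_1+e_1^\perp$ chosen to make the horizontal projection parallel to $e_1$. Then multiply on both sides by $\exp(e_1)$ and dilate. This gives $\xi\in\Sreg$ with $p(\xi)=e_1$, and a horizontal curve $\gamma_*\colon[0,1]\to\bbF$ from $0$ to $\xi$ with $\dot\gamma_*=e_1+w_*$. Here $w_*\colon[0,1]\to e_1^\perp$ is piecewise constant, has mean zero and vanishes near $0$ and $1$. Let $W:=\sup|w_*|$.

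For $\kappa\geq0$, let $\cT$ be the closed $\kappa$-neighborhood of $\gamma_*([0,1])$. Let $\cK$ consist of the pairs
\[(0,\xi'),\qquad(S_w(\xi')^{-1},g),\qquad(g,\xi'S_w(\xi')),\]
where $d(\xi',\xi)\leq\kappa$, $|w|\leq2W$ and $g\in\cT$. When $\kappa=0$, the corresponding quotients are $\xi$, $S_w(\xi)\gamma_*(t)$ and $\gamma_*(t)^{-1}\xi S_w(\xi)$. They form a compact subset of $\Sreg$ by Lemma \ref{semigroup}. Hence we can fix $0<\kappa\leq1/10$ so that Proposition \ref{MV} applies to $\cK$. Fix the resulting $R$.

For an integer $\Lambda$ and $1\leq i\leq\Lambda$, let $w_i$ be the mean of $w_*$ on $[(i-1)/\Lambda,i/\Lambda]$. Let $\Gamma_0(t):=\exp(te_1)$ for $0\leq t\leq1$. Define $\Gamma_{n+1}$ by joining, starting at $0$, left translates of the curves $\delta_{1/\Lambda}S_{w_i}(\Gamma_n)$ for $i=1,\ldots,\Lambda$. Let $\xi_n$ be the final point of $\Gamma_n$. Since $\sum w_i=0$, we have $p(\xi_n)=e_1$.

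\begin{lemma}\label{euler}
If $\Lambda$ is sufficiently large, then for all $n\geq0$ and $1\leq i\leq\Lambda$, the $i$th of the curves forming $\Gamma_{n+1}$ ends within distance $\kappa/2$ of $\gamma_*(i/\Lambda)$. In particular $d(\xi_{n+1},\xi)\leq\kappa/2$.
\end{lemma}

\begin{proof}
By induction we may assume $d(\xi_n)\leq d(\xi)+1$. In exponential coordinates, both $\delta_{1/\Lambda}S_{w_i}(\xi_n)$ and $\gamma_*((i-1)/\Lambda)^{-1}\gamma_*(i/\Lambda)$ equal $(e_1+w_i)/\Lambda+O(\Lambda^{-2})$. The partial products of both sequences stay in a fixed ball. Hence the Euclidean distances $a_i$ between them satisfy $a_i\leq(1+C/\Lambda)a_{i-1}+C\Lambda^{-2}$, with $C$ independent of $\Lambda$ and $n$. Thus $a_i\leq C/\Lambda$, and we apply \eqref{compare}.
\end{proof}

Fix $\Lambda=2^b$, with $b$ an integer, so large that Lemma \ref{euler} holds, $w_1=w_\Lambda=0$ and
\begin{equation}\label{Lambda}
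(1+W)R/\Lambda\leq\kappa/2.
\end{equation}
Set $K:=10R\Lambda$ and $\Omega:=20K\Lambda$. Fix $c\in(0,1)$ as in Proposition \ref{MV} for this $\Omega$, with also $cC_1\leq1/28$.

\begin{definition}
A \emph{box} is a pair $(x,A)$, where $x\in\bbF$ and $A=A(\ell,\Delta,w)$ is a frame. Its \emph{region} is $xA(B_R)$, its \emph{core} is $xA(\cT)$ and its \emph{unit} is $\Delta^{3/2}\ell$.
\end{definition}

Since $\cT\subset B_{R-2}$, the region contains $B(z,\Delta\ell)$ for each $z$ in the core.

Suppose $(M+1)W\Delta\leq\Delta^{3/4}$ and consider the curve $\Gamma=xA(\ell,\Delta,0)(\Gamma_{M+1})$. For $0\leq j\leq M+1$ it is formed by joining $\Lambda^j$ \emph{pieces of level $j$}, indexed by the words $(i_1,\ldots,i_j)$ in lexicographic order. By \eqref{frames}, each piece has the form
\[P=x_PA_P(\Gamma_{M+1-j}),\qquad A_P=A\big(\Lambda^{-j}\ell,\ \Delta,\ \Delta(w_{i_1}+\cdots+w_{i_j})\big).\]
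Taking $j=M+1$ shows that $\Gamma$ has length at most $2\ell$. We identify $P$ with the box $(x_P,A_P)$. The $\Lambda$ pieces of the next level which form $P$ are its \emph{children}.

\begin{lemma}\label{pieces}
Let $P$ be a piece of level $j\leq M$.
\begin{enumerate}
\item The initial and final points of $P$ are $x_PA_P(g)$ and $x_PA_P(g')$ for some $(g,g')\in\cK$.
\item The region of each child of $P$ lies in the core of $P$.
\item Let $P^-,P,P^+$ be consecutive pieces of level $j$. Write the initial point of $P^-$ as $x_PA_P(g^-)$ and the final point of $P^+$ as $x_PA_P(g^+)$. Then $(g^-,g)$ and $(g,g^+)$ belong to $\cK$ for all $g\in\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi':=\xi_{M+1-j}$. For (1) use the pair $(0,\xi')$. The frames of the children are $\Lambda^{-1}A_PS_{w_i}$, so (2) follows from Lemma \ref{euler} and \eqref{Lambda}. Consecutive words have the form $(\ldots,i,\Lambda,\ldots,\Lambda)$ and $(\ldots,i+1,1,\ldots,1)$. Since $w_1=w_\Lambda=0$, it follows that $A_{P^\pm}=A_PS_{w^\pm}$ with $|w^\pm|\leq2W$. Hence $g^-=S_{w^-}(\xi')^{-1}$ and $g^+=\xi'S_{w^+}(\xi')$, which proves (3).
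\end{proof}

\subsection{Construction of the set}

Let $k_0$ be a large integer, depending only on the objects fixed so far. Inequalities which hold for all large $k$ will be used for $k\geq k_0$ without comment. To each integer $k\geq k_0$ we associate
\begin{equation}\label{parameters}
\begin{gathered}
\Delta:=k^{-7/12},\qquad M:=\lceil k^{1/7}\rceil,\\
J:=\Big\lfloor\Big(\frac7{12}-\frac1{10\nu}\Big)\log_2k\Big\rfloor,\qquad m:=\nu(b+2)\lceil\log_2k\rceil.
\end{gathered}
\end{equation}
Since $1/7<7/48$, we have $(M+1)W\Delta\leq\Delta^{3/4}$. Define
\[\Gamma^{(k)}:=A(\Lambda^{-J-2},\Delta,0)(\Gamma_{M+1}).\]
Let $\mathcal{N}_k$ be a maximal $2^{-k-m}$-separated subset of $\bbF$. Let $\mathcal{O}_k$ be a set of at most $Ck^r$ orthogonal maps such that every unit vector is within $1/k$ of $Oe_1$ for some $O\in\mathcal{O}_k$. Put
\[\mathcal{C}_k:=\{y\,\delta_{2^{-k}}O(\Gamma^{(k)}):y\in\mathcal{N}_k,\ O\in\mathcal{O}_k\}.\]
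These curves have length at most $2^{-k}$, and at most $k^C$ of them meet any ball of radius $2^{-k}$.

\begin{definition}\label{successor}
A \emph{state} is a pair $(z,k)$ with $z\in\bbF$ and $k\geq k_0$ an integer. A state $(z',k')$ is a \emph{successor} of $(z,k)$ if, with $m$ as in \eqref{parameters}:
\begin{enumerate}
\item $k+m\leq k'\leq2k$ and $d(z,z')\leq k2^{-k}$,
\item there is $\Gamma\in\mathcal{C}_k$ with $\Gamma\subset B(z,2^{-k})$ and $\dist(z',\Gamma)\leq2^{2m-k'}$.
\end{enumerate}
A \emph{path} is a finite or infinite sequence of states $(z_i,k_i)$ which starts at $(0,k_0)$ and in which each later state is a successor of the previous one.
\end{definition}

For an infinite path let $\rho_i:=2^{-k_i}+d(z_i,z_{i+1})$. By (1) we have $\rho_i\leq(k_i+1)2^{-k_i}$ and $\rho_{i+1}\leq\rho_i/2$. Hence $z_i$ converges to a point $x$, the \emph{limit} of the path, and
\begin{equation}\label{limit}
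d(x,z_i)\leq2\rho_i.
\end{equation}
We define $N$ to be the closure of the set of limits of those infinite paths which satisfy
\begin{equation}\label{budget}
\sum_ik_i^{-8/9}\leq10.
\end{equation}

\begin{lemma}\label{size}
The set $N$ is compact and satisfies the covering bound \eqref{cover}.
\end{lemma}

\begin{proof}
The set is bounded by \eqref{limit}, hence compact. Fix $k\geq k_0$ and a path satisfying \eqref{budget}. Let $i$ be the last index with $k_i\leq k$, so that $i+1\leq10k^{8/9}$. For $j\leq i$ let $\gamma_j\in\mathcal{C}_{k_j}$ be a curve as in Definition \ref{successor}(2) for the step from $(z_j,k_j)$.

For $j<i$, the curve $\gamma_{j+1}$ lies in the $k^C2^{-k_{j+1}}$-neighborhood of $\gamma_j$. This neighborhood is covered by $k^C2^{k_{j+1}-k_j}$ balls of radius $2^{-k_{j+1}}$. Hence, given $\gamma_j$ and $k_{j+1}$, there are at most $k^C2^{k_{j+1}-k_j}$ possibilities for $\gamma_{j+1}$. There are at most $k^C$ possibilities for $\gamma_0$. Thus, given $k_0,\ldots,k_i$, there are at most $k^{C(i+1)}2^{k_i}$ possibilities for $\gamma_i$.

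Since $k<k_{i+1}\leq2k$, \eqref{limit} shows that the limit of the path lies in the $k^C2^{-k}$-neighborhood of $\gamma_i$. This is covered by $k^C2^{k-k_i}$ balls of radius $2^{-k}$. For each $i$ there are at most $k^i$ sequences $k_0,\ldots,k_i$. Altogether $N$ is covered by $2^k\exp(Ck^{8/9}\log k)$ closed balls of radius $2^{-k}$. Since $8/9<9/10$, this gives \eqref{cover}.
\end{proof}

\section{Existence of a good successor}\label{step}

Fix a $1$-Lipschitz map $f\colon\bbF\to\bbR$. For a state $a=(z,k)$ let $v(a):=\nabla_{2^{-k}}f(z)$, so that $|v(a)|\leq1$. For a second state $a'=(z',k')$ define
\[H(a,a'):=\sup_{t>0}\Big(1+\frac{t}{2^{-k}+d(z,z')}\Big)^{-Q}\beta_{2^{-k'}}\big(f-\langle v(a),p\rangle;z',t\big).\]
This measures how well $v(a)$ describes $f$ near $z'$ at the scales between the two states.

\begin{proposition}\label{move}
Let $a=(z,k)$ be a state and $E\in\bbR^r$ a unit vector. Put
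\[G(a'):=\langle v(a')-v(a),E\rangle+\tfrac1{14}|v(a')-v(a)|^2-c\big(H(a,a')-k^{-1/25}\big)_+^3.\]
Then $a$ has a successor $a'=(z',k')$ for which one of the following holds:
\begin{enumerate}
\item[(A)] $G(a')\geq k^{-8/9}$,
\item[(B)] $G(a')\geq-Ck^{-7/8}$ and $k'\geq k+k^{1/7}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume that no successor satisfies (A) and find one which satisfies (B). We use the parameters \eqref{parameters} and put $\lambda:=2k^{-8/9}$. Note that $\Delta^{3/2}=k^{-7/8}$, so $\lambda\Delta^{-3/2}\to0$ as $k\to\infty$.

Choose $O\in\mathcal{O}_k$ with $|Oe_1-E|\leq1/k$. We change coordinates by $y\mapsto z\delta_{2^{-k}}O(y)$ and multiply $f$ by $2^k$. In the new coordinates $z=0$ and $|E-e_1|\leq1/k$, and a state with index $k'$ has scale $2^{k-k'}$. The family $\mathcal{C}_k$ contains $y\Gamma^{(k)}$ for all $y$ in a $2^{-m}$-net of $\bbF$. Let $u:=f-\langle v(a),p\rangle$. This function is $2$-Lipschitz and $\int\psi\nabla u=0$. If $a'=(z',k')$ has scale $\sigma$, then $v(a')-v(a)=\nabla_\sigma u(z')$.

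\smallskip
\emph{Step 1: estimates at the initial scale.} In Steps 1 and 2 let $\sigma_0:=2^{-m}$, $U:=\nabla_{\sigma_0}u$ and $h:=|U|$. The function $H(y):=H(a,(y,k+m))$ is the one in Lemma \ref{weighted}. For each $y\in B_k$ the state $(y,k+m)$ is a successor of $a$, since $k+1\leq2^m$ and some curve of $\mathcal{C}_k$ lies in $B_1$. As (A) fails, the bounded function
\[D:=\lambda-U_1-\tfrac1{14}h^2+cH^3\]
is nonnegative on $B_k$. We have $\int_{\bbF\setminus B_k}\psi\leq Ck^{-2}$, and $|\int U_1\psi|\leq C\sigma_0$ by Lemma \ref{average}(1). Using Lemma \ref{weighted} and $cC_1\leq1/28$, we obtain
\[\int|D|\psi\leq\int D\psi+Ck^{-2}\leq2\lambda-\tfrac1{28}\int h^2\psi.\]
Since $|U_1|\leq\lambda+|D|+h^2+cH^3$, it follows that
\begin{equation}\label{energy}
\int(|U_1|+h^2)\psi\leq C\lambda.
\end{equation}
For $y\in B_1$, the Cauchy--Schwarz inequality now gives $\avg_{B(y,2t)}h\leq C\lambda^{1/2}t^{-Q/2}(1+t)^Q$. Since $4/9-1/4>1/6$, Lemma \ref{average}(3) yields
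\begin{equation}\label{top}
(t^{-1}\osc_{B(y,t)}u)^\nu\leq k^{-1/6}(1+t)^Q\qquad\mbox{for }y\in B_1,\ t\geq k^{-1/(2Q)}.
\end{equation}

\smallskip
\emph{Step 2: choice of a curve.} For $0\leq j\leq J$ let
\[\ell_j:=\Lambda^{-j-1}\geq k^{-b},\qquad\Delta_j:=2^{J-j}\Delta,\qquad A_j:=A(\ell_j,\Delta_j,0).\]
Then $\frac12k^{-1/(10\nu)}\leq\Delta_0\leq k^{-1/(10\nu)}$. We claim that there is $x\in B_{1/4}$ with
\begin{equation}\label{choice}
|u(xA_j(\xi^2))-u(xA_j(\xi^{-1}))|\leq\Delta_j^{3/2}\ell_j\qquad\mbox{for }0\leq j\leq J.
\end{equation}

Join $\xi^{-1}$ to $\xi^2$ by three translates of $\gamma_*$, and let $\gamma_j\colon[0,1]\to\bbF$ be the image of this curve under $A_j$. Its velocity takes the values $3\ell_j(e_1+\Delta_jw_*)$, and it lies in $B_{1/4}$ by \eqref{Lambda}. Apply Lemma \ref{average}(2) to $x\gamma_j$ with $\eta=\sigma_0^{1/(Q+s+1)}$. The error term is at most $C\sigma_0^{1/\nu}\leq Ck^{-b-2}\leq C\ell_j\lambda$. For $g\in B_\eta$, the map $x\mapsto gx\gamma_j(t)$ preserves measure and sends $B_{1/4}$ into $B_1$. By \eqref{energy}, the integral over $x\in B_{1/4}$ of the left side of \eqref{choice} is therefore at most $C\ell_j(\lambda+\Delta_j\lambda^{1/2})$. The claim follows from Markov's inequality, because
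\[\sum_{j=0}^J\frac{\lambda+\Delta_j\lambda^{1/2}}{\Delta_j^{3/2}}\leq C\big(\lambda\Delta^{-3/2}+(\lambda/\Delta)^{1/2}\big)\to0\quad\mbox{as }k\to\infty.\]

Choose $x'$ with $d(x,x')\leq2^{-m}$ and $\Gamma:=x'\Gamma^{(k)}\in\mathcal{C}_k$. Then $\Gamma\subset B_1$. We arrange the boxes $\fb_j:=(x,A_j)$ and the pieces of $\Gamma$ of level at most $M$ in a tree. Its root is $\fb_0$, and the only child of $\fb_j$ is $\fb_{j+1}$ for $j<J$. The only child of $\fb_J$ is the piece of level $0$, which is the box $(x',\Lambda^{-1}A_J)$.

The region of each child lies in the core of its parent. For a parent which is a piece this is Lemma \ref{pieces}(2). For the other parents it follows from $B_\kappa\subset\cT$, \eqref{Lambda} and $2^{-m}\leq\kappa\Delta\ell_J/4$. The width of a parent is between $1$ and $2\Lambda$ times that of its child. The region of $\fb_0$ lies in $B_{1/2}$.

\smallskip
\emph{Step 3: controlled boxes.} Call a box of the tree \emph{controlled} if, for that box and each of its ancestors, the oscillation of $u$ on the region is at most $\Omega$ times the unit.

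\begin{claim}\label{boxclaim}
Let $\fb$ be a controlled box of length $\ell$. Let $\sigma:=2^{-m}\ell$, and define $U$ and $H_0$ for $\fb$ and $\sigma$ as in Proposition \ref{MV}. If $z'$ lies in the region of $\fb$, then $a':=(z',k+m+\log_2(1/\ell))$ is a successor of $a$ and
\[G(a')\geq\big(U_1+\tfrac1{14}|U|^2-cH_0^3\big)(z')-2/k.\]
\end{claim}

\begin{proof}[Proof of Claim]
We have $z'\in B_{1/2}$ and $\dist(z',\Gamma)\leq(2R+1)\ell\leq2^{2m}\sigma$. Also $m+\log_2(1/\ell)\leq m+b(J+M+2)\leq k$. Hence $a'$ is a successor. It remains to show that $H(a,a')\leq\max\{H_0(z'),k^{-1/25}\}$.

Scales $t$ up to the width of $\fb$ are accounted for by $H_0(z')$. The width of $\fb_0$ exceeds $k^{-1/(2Q)}$, so scales above it contribute at most $2^Qk^{-1/6}$ by \eqref{top}. Any other $t$ lies between the width of a proper ancestor $\fb'$ of $\fb$ and the width of its children. Since $z'$ is in the core of $\fb'$, the ball $B(z',t)$ lies in the region of $\fb'$. The unit of $\fb'$ is at most $\Delta_0^{1/2}$ times its width. Therefore
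\[(t^{-1}\osc_{B(z',t)}u)^\nu\leq(2\Lambda\Omega\Delta_0^{1/2})^\nu\leq Ck^{-1/20}\leq k^{-1/25}.\qedhere\]
\end{proof}

Since (A) fails, Claim \ref{boxclaim} shows that Proposition \ref{MV} applies to every controlled box $(y,A)$, with $\theta=\lambda\leq\Delta^{3/2}$. Measuring in the unit of that box, we get
\begin{equation}\label{rise}
u(yA(g'))-u(yA(g))\leq2R\mbox{ units}\qquad\mbox{for }(g,g')\in\cK.
\end{equation}
If $(g^-,g)$ and $(g,g^+)$ belong to $\cK$ for all $g\in\cT$, two applications of \eqref{rise} give
\begin{equation}\label{sandwich}
\osc_{yA(\cT)}u\leq u(yA(g^-))-u(yA(g^+))+4R\mbox{ units}.
\end{equation}

By \eqref{top} we have $\osc_{B_{1/2}}u\leq Ck^{-1/(6\nu)}\leq\Delta_0^{3/2}\ell_0$, so $\fb_0$ is controlled. Suppose $\fb_j$ is controlled. Then \eqref{choice} and \eqref{sandwich}, with $g^-=\xi^{-1}$ and $g^+=\xi^2$, show that the oscillation on its core is at most $5R$ units. If $j<J$, this is at most $15R\Lambda\leq\Omega$ units of $\fb_{j+1}$. By induction $\fb_J$ is controlled, and the oscillation on its core is at most $5R$ of its units.

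\smallskip
\emph{Step 4: descent along the curve.} For a piece $P$, let $\iota(P)$ be the increment of $u$ from its initial to its final point, divided by its unit. The sum of $\iota$ over the children of $P$ is $\Lambda\iota(P)$. If $P$ is controlled, then $\iota(P)\leq2R\leq K$ by \eqref{rise} and Lemma \ref{pieces}(1).

A \emph{run} is a set $\mathcal{R}$, possibly empty, of consecutive pieces of one level. Its \emph{score} is
\[\sum_{P\in\mathcal{R}}(\iota(P)+K)-5K.\]
We show by induction that for $1\leq j\leq M$ there is a run of controlled pieces of level $j$ with nonnegative score.

By Step 3, the oscillation of $u$ on the region of the piece of level $0$ is at most $5R\Lambda^2$ units of level $1$. Hence all pieces of levels $0$ and $1$ are controlled. The run of all pieces of level $1$ has score at least $-5R\Lambda^2+(\Lambda-5)K\geq0$.

Suppose the statement holds for some $j<M$, and let $\mathcal{R}$ be a shortest such run. Since $\iota(P)+K\leq2K$, it has at least three pieces. Every $P\in\mathcal{R}$ satisfies $\iota(P)\geq-6K$. Indeed, otherwise removing $P$ would leave two runs whose scores have nonnegative sum, and one of them would contradict minimality.

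Let $P\in\mathcal{R}$ be neither first nor last. By \eqref{sandwich} and Lemma \ref{pieces}(3), the oscillation on its core is at most $18K+4R\leq20K$ units. This is $\Omega$ units of level $j+1$, so the children of $P$ are controlled. The sum of $\iota(P)+K$ over all these $P$ is at least $5K-4K=K$. Hence their children form a run with score at least $\Lambda K-5K\geq0$. This completes the induction.

\smallskip
\emph{Conclusion.} There is therefore a controlled piece $P$ of level $M$. Its endpoints lie in its region, so $\iota(P)\geq-\Omega$. Let $\theta:=-2R(R+\Omega)\Delta^{3/2}$, and take $\sigma$ as in Claim \ref{boxclaim}. If \eqref{nogain} held for $P$ with this $\theta$, Proposition \ref{MV} would give $\iota(P)\leq R-2(R+\Omega)<-\Omega$. Hence \eqref{nogain} fails at some point $z'$ of the region of $P$. Claim \ref{boxclaim} gives a successor with $G(a')\geq\theta-2/k\geq-Ck^{-7/8}$ and $k'\geq k+M$. This is (B).
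\end{proof}

\section{Construction of a point of differentiability}\label{final}

We keep the $1$-Lipschitz map $f$. For a path with states $a_i=(z_i,k_i)$, write $v_i:=v(a_i)$ and $H_i:=H(a_i,a_{i+1})$. Call $\Phi\colon\bbR^r\to\bbR$ \emph{admissible} if
\[\Phi(v)=\alpha|v|^2+\langle y,v\rangle+\mathrm{const},\qquad\tfrac12\leq\alpha\leq1,\quad3\leq|y|\leq5.\]
For a finite path $\pi=(a_0,\ldots,a_n)$ let $v(\pi):=v_n$ and
\[\cV_\Phi(\pi):=\Phi(v_n)-k_n^{-1/100}-\sum_{i<n}\Big(k_i^{-8/9}+c\big(H_i-k_i^{-1/25}\big)_+^3\Big).\]

\begin{lemma}\label{extend}
If $\Phi$ is admissible, then every finite path can be extended by one state without decreasing $\cV_\Phi$.
\end{lemma}

\begin{proof}
Let $a=(z,k)$ be the last state and $v:=v(a)$. The Euclidean gradient of $\Phi$ at $v$ is $\tau E$, where $|E|=1$ and $1\leq\tau\leq7$. Apply Proposition \ref{move} with this $E$ and let $v':=v(a')$. Since $\alpha\geq\tau/14$,
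\[\Phi(v')-\Phi(v)=\tau\langle v'-v,E\rangle+\alpha|v'-v|^2\geq\tau G(a')+c\big(H(a,a')-k^{-1/25}\big)_+^3.\]
This suffices in case (A). In case (B) we use $1/7-101/100>-7/8$ to get
\[k^{-1/100}-(k')^{-1/100}\geq\tfrac1{300}k^{1/7-101/100}\geq7Ck^{-7/8}+k^{-8/9}.\qedhere\]
\end{proof}

\begin{lemma}\label{iteration}
There is an infinite path satisfying \eqref{budget} for which $H_i\to0$ and $v_i$ converges.
\end{lemma}

\begin{proof}
Let $\pi_0:=(a_0)$ and $\Phi_0(v):=|v|^2+4\langle e_1,v\rangle$. Suppose that $\pi_n$ and an admissible $\Phi_n$ have been chosen, and write $\cV_n:=\cV_{\Phi_n}$. Let $\cE_n$ be the set of finite paths $\pi$ extending $\pi_n$ such that $\cV_n(\pi')\geq\cV_n(\pi_n)$ for every initial segment $\pi'$ of $\pi$ which extends $\pi_n$. Here a path counts as an extension and as an initial segment of itself.

The function $\cV_n$ is bounded above. By Lemma \ref{extend} we can choose $\pi_{n+1}\in\cE_n$, strictly longer than $\pi_n$, with
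\[\cV_n(\pi_{n+1})\geq\sup_{\cE_n}\cV_n-8^{-n}.\]
Define $\Phi_{n+1}(v):=\Phi_n(v)-2^{-n-2}|v-v(\pi_{n+1})|^2$. All these functions are admissible, since $\sum_{n\geq0}2^{-n-2}=1/2$ and $|v(\pi_{n+1})|\leq1$.

For $\pi\in\cE_{n+1}$ we have
\[\cV_n(\pi)\geq\cV_{n+1}(\pi)\geq\cV_{n+1}(\pi_{n+1})=\cV_n(\pi_{n+1})\geq\cV_n(\pi_n).\]
Applying this to initial segments shows that $\cE_{n+1}\subset\cE_n$. Consequently, for $\pi\in\cE_{n+1}$,
\begin{equation}\label{cauchy}
2^{-n-2}|v(\pi)-v(\pi_{n+1})|^2=\cV_n(\pi)-\cV_{n+1}(\pi)\leq8^{-n}.
\end{equation}

The union of the $\pi_n$ is an infinite path. Each of its finite initial segments which extends $\pi_n$ belongs to $\cE_n$. Hence $v_i$ is a Cauchy sequence by \eqref{cauchy}. Taking $n=0$ and using $-3\leq\Phi_0\leq5$ on the unit ball, we also get
\[\sum_i\Big(k_i^{-8/9}+c\big(H_i-k_i^{-1/25}\big)_+^3\Big)\leq9.\]
This gives \eqref{budget} and $H_i\to0$.
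\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduce} it suffices to consider $\bbF$. Let $N$ be the set defined in Section \ref{theset}, and let $f\colon\bbF\to\bbR$ be Lipschitz. After multiplying by a constant we may assume that $f$ is $1$-Lipschitz. Take the path given by Lemma \ref{iteration}. Its limit $x$ belongs to $N$. Let $v:=\lim v_i$.

Fix $L\geq2$. For small $t>0$ choose $i$ with $L\rho_{i+1}\leq t<L\rho_i$, and note that $i\to\infty$ as $t\downarrow0$. By \eqref{limit} we have $B(x,t)\subset B(z_{i+1},2t)$. Also $2^{-k_{i+1}}\leq\rho_{i+1}\leq t/L$. The definition of $H_i$ therefore gives
\[\Big(\frac{\osc_{B(x,t)}(f-\langle v_i,p\rangle)}{2t}\Big)^\nu\leq(1+2L)^QH_i+\frac{C_0}{L}.\]
Since $H_i\to0$ and $v_i\to v$, it follows that
\[\limsup_{t\downarrow0}\ t^{-1}\osc_{B(x,t)}(f-\langle v,p\rangle)\leq2(C_0/L)^{1/\nu}.\]
Letting $L\to\infty$ shows that $f$ is differentiable at $x$. Hence $N$ is a UDS.

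By Lemma \ref{size}, $N$ is compact and satisfies \eqref{cover}, so its upper Minkowski dimension is at most one. As a UDS it has Hausdorff dimension at least one \cite[Section 2]{LPS19}. Thus its Hausdorff and Minkowski dimensions equal one. Finally, every Carnot group other than $\bbR$ has $Q\geq2$, so in such a group \eqref{cover} implies measure zero.
\end{proof}

\end{document}
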